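\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\hot}{\mathbin{\hat{\otimes}}}
\newcommand{\KK}{\operatorname{KK}}
\newcommand{\RKK}{\mathcal{R}\!\operatorname{KK}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Cl}{\mathcal{C}l}
\newcommand{\Ctau}{C_\tau(X)}
\newcommand{\Lh}{\widehat{\Lambda}}
\newcommand{\Dh}{\widehat{\Delta}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\begin{document}

\title[Twisted duality via the Thom isomorphism]
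{Poincar\'e duality for proper twisted actions via the Thom isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a discrete group $G$ act properly, cocompactly and isometrically on a
Riemannian manifold $X$, and let $\delta$ be a class in the equivariant Brauer
group. Echterhoff, Emerson and Kim showed that $C_0(X,\delta\cdot\tau)\rtimes G$
and $C_0(X,\delta^{-1})\rtimes G$ are Poincar\'e dual in $\KK$-theory if $\delta$
is smooth. We give a short direct proof, valid for every $\delta$. A
neighbourhood of the diagonal is a ball bundle over $X$ in two ways, and each
zigzag product is the Thom isomorphism for one of them followed by the inverse
Thom isomorphism for the other. The same observation shortens the proof of
Kasparov duality with coefficients in a bundle of C*-algebras.
\end{abstract}

\maketitle

\section{Introduction}

Poincar\'e duality in $\KK$-theory goes back to Connes and Skandalis \cite{CS}
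and to Kasparov \cite{Kas}. Write Kasparov products as compositions. Then a
\emph{Poincar\'e duality} between C*-algebras $\Lambda$ and $\Lh$ consists of
classes $\Delta\in\KK(\Lambda\hot\Lh,\C)$ and $\Dh\in\KK(\C,\Lh\hot\Lambda)$
whose two \emph{zigzag products} are identities:
\begin{equation}\label{eq-zigzag}
(\Delta\hot 1_\Lambda)\circ(1_\Lambda\hot\Dh)=1_\Lambda,\qquad
(1_{\Lh}\hot\Delta)\circ(\Dh\hot 1_{\Lh})=1_{\Lh}.
\end{equation}
The main theorem of Echterhoff, Emerson and Kim \cite[Theorem 2.9]{EEK} provides
such a duality for
\[
\Lambda=\big(C_0(X,\delta)\hot_{C_0(X)}\Ctau\big)\rtimes G,\qquad
\Lh=C_0(X,\delta^{-1})\rtimes G.
\]
Here $G$ is discrete and acts properly and cocompactly on the manifold $X$,
$\Ctau$ is the section algebra of the Clifford bundle, and $C_0(X,\delta)$ is a
continuous trace algebra representing a smooth class $\delta\in\Br_G(X)$.

Their proof first extends Kasparov's duality isomorphism to bundles of
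C*-algebras. This takes two homotopies, modelled on \cite[Lemmas 4.5 and
4.6]{Kas}. One slides an arbitrary cycle along geodesics. The other, which is more
delicate, rotates one Clifford action into another. Invariant connections carry
the bundle through both. An extension of a theorem of Kasparov and Skandalis
\cite[Theorem 5.4]{KS} then turns the result into a statement about crossed
products. Tu \cite{Tu} uses the same two homotopies for compact Lie groups, with
the cohomological classification of twists in place of connections. Emerson and
Meyer \cite{EM} axiomatize the bundle version of Kasparov's argument and carry it
over to groupoids.

The purpose of this note is to prove the theorem without any of these steps. It is
enough to know that the zigzag products are \emph{invertible}, and this can be
read off from their definition. To see how, let $G$ be trivial. Let $U$ be a small
metric neighbourhood of the diagonal in $X\times X$, with projections $p_0,p_1$,
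and put $W=(\Lh\hot\Lambda)|_U$ and $N=\Lambda\hot_{C_0(X)}\Lh$. The class $\Dh$
comes from a Bott element for $W$. The class $\Delta$ is restriction to the
diagonal followed by a Dirac class for $N$. So the zigzag products factor as
\begin{align*}
\Lambda&\xrightarrow{\ \text{Bott}\ }\Lambda\hot_{p_0}W=(N\hot\Lambda)|_U
 \xrightarrow{\ \text{Dirac}\ }\Lambda,\\
\Lh&\xrightarrow{\ \text{Bott}\ }W\hot_{p_1}\Lh=(\Lh\hot N)|_U
 \xrightarrow{\ \text{Dirac}\ }\Lh.
\end{align*}
In each line the first arrow is the Thom isomorphism for one projection, and the
second is the inverse Thom isomorphism for the other. For general $G$ the same
factorizations hold once crossed products are written as algebras of invariant
sections. The twist enters only through a field of rank one projections, which
extends from the diagonal to $U$ by functional calculus. Hence the smoothness
assumption, whose necessity is left open in \cite[Remark 1.9]{EEK}, can be dropped
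from the theorem.

Section \ref{sec-thom} recalls the two facts on which the proof rests: the Thom
isomorphism, and Kasparov's computation of the product of the local Bott element
with the Dirac class. Neither involves a twist or a crossed product. The second is
also used in \cite{EEK}, while the first takes the place of the homotopies. No
Poincar\'e duality theorem is assumed, not even the untwisted one. The main theorem
(Theorem \ref{thm-main}) is proved in Section \ref{sec-main}. Section
\ref{sec-bundle} is not needed for it. There we recover the bundle duality
\cite[Theorem 1.13]{EEK} in full generality (Theorem \ref{thm-bundle}), keeping the
geodesic homotopy but not the rotation.

\begin{remark}
The classes used below are twisted forms of known ones. For trivial $\delta$,
explicit cycles for $\Delta$ and $\Dh$, and a version of our multiplication map
$m_B$, are derived in \cite[\S1]{EEK2} from the already established duality. Zigzag
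products for $C_0(\underline{E}G)\rtimes G$ are computed by Nishikawa and Proietti
\cite{NP} when $G$ has a $\gamma$-element. That invertible zigzag products suffice
is a standard fact about adjoint functors; for its use in sheaf-theoretic
Poincar\'e duality see \cite[Lecture V]{Sch}. What we add is the factorization of
both products into Thom isomorphisms.
\end{remark}

\section{The Thom class of the diagonal}\label{sec-thom}

Groups and spaces are second countable, C*-algebras are separable and graded, and
$\hot$ is the minimal graded tensor product. We abbreviate $\hot_{C_0(X)}$ to
$\hot_X$. For the groups $\RKK^G(X;\cdot,\cdot)$, their pull-backs and the
bifunctor $\hot_X$ on them, see \cite[2.19--2.21]{Kas}. Tensoring with an identity,
forgetting the $C_0(X)$-structure and Kasparov's descent are functors, so they
preserve invertibility. To \emph{restrict} a class to an ideal means to compose it
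with the inclusion of that ideal.

In this section $G$ is locally compact and $X$ is a \emph{$G$-manifold}, that is, a
complete Riemannian manifold on which $G$ acts by isometries. We write $\rho$ for
the distance and $\Cl$ for the complex Clifford bundle of $TX\cong T^*X$, so that
$\Ctau=\Gamma_0(\Cl)$. The Dirac class of \cite[4.2]{Kas} is denoted by
$d_X\in\KK^G(\Ctau,\C)$.

\begin{notation}\label{not-U}
A \emph{radius function} is a continuous invariant function $r:X\to(0,\infty)$
which nowhere exceeds the injectivity radius. Put
\[
U=U_r=\{(x,y):\rho(x,y)<r(x)\},\qquad
\widetilde U=\widetilde U_r=\{(x,y):(y,x)\in U\}.
\]
For $(x,y)\in U$ let $\gamma_{x,y}:[0,1]\to X$ be the minimal geodesic from $x$ to
$y$, and set $p_t(x,y)=\gamma_{x,y}(t)$. An algebra over $U$ is an algebra over $X$
through either $p_0$ or $p_1$. We write $\hot_{p_0}$ and $\hot_{p_1}$ for the
corresponding balanced tensor products. Let
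\[
\F=(C_0(X)\hot\Ctau)|_U,\qquad
\Theta(x,y)=\dot\gamma_{x,y}(1)/r(x)\in T_yX\subseteq\Cl_y.
\]
Then $\Theta$ is an odd self-adjoint invariant multiplier of $\F$. The cycle
$(\F,\Theta)$, regarded over $X$ through $p_0$, is Kasparov's local Bott element
$\Theta_0\in\RKK^G(X;C_0(X),\F)$. If $r$ is constant, we may also regard it over
$X$ through $p_1$, and we call that class $\Theta_1$. Finally, let
$d_U\in\RKK^G(X;\F,C_0(X))$ be the restriction of $1_{C_0(X)}\hot d_X$ to $\F$,
where $\F$ lies over $X$ through $p_0$.
\end{notation}

We use the following two results of Kasparov.
\begin{itemize}
\item[(K1)] \emph{Let $\pi:V\to X$ be the open unit ball bundle of $TX$. The module
$\Gamma_0(\pi^*\Cl)$, with the operator of Clifford multiplication by $v$ at
$v\in V$, defines an invertible element of $\RKK^G(X;C_0(X),\Gamma_0(\pi^*\Cl))$.}
This is the Thom isomorphism. It is $O(n)$-equivariant Bott periodicity \cite[\S5,
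Theorem 7]{Kas0}, induced along the orthonormal frame bundle \cite[\S7]{LG}.
\item[(K2)] $d_U\circ\Theta_0=1_{C_0(X)}$. This is \cite[Theorem 4.8]{Kas}. The
choice of $r$ is immaterial, since radius functions form a convex set.
\end{itemize}

\begin{lem}\label{lem-thom}\leavevmode
\begin{enumerate}
\item The class $\Theta_0$ is invertible. If $r$ is constant, so is $\Theta_1$.
\item For every $X\rtimes G$-algebra $C$, the restrictions
\[
1_C\hot d_X:(C\hot\Ctau)|_U\to C,\qquad
d_X\hot 1_C:(\Ctau\hot C)|_{\widetilde U}\to C
\]
are invertible in $\KK^G$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $i=0$, or let $i=1$ and $r$ be constant. The map
$(x,y)\mapsto\dot\gamma_{x,y}(i)/r(x)$ is an equivariant homeomorphism $U\to V$
which carries $p_i$ to $\pi$. Levi-Civita transport along $\gamma_{x,y}$ identifies
$\Cl_y$ equivariantly with $\Cl_{p_i(x,y)}$, and it takes $\dot\gamma_{x,y}(1)$ to
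$\dot\gamma_{x,y}(i)$. So the cycle defining $\Theta_i$ is isomorphic to the one in
(K1).

(ii) By (i) and (K2), $d_U$ is invertible. The first restriction is
$1_C\hot_X d_U$, and the second is obtained from it by flipping the factors.
\end{proof}

\section{Poincar\'e duality for twisted crossed products}\label{sec-main}

In this section $G$ is discrete and acts properly and cocompactly on the
$G$-manifold $X$. The injectivity radius is then bounded away from zero. We take
$r$ constant, so that $\widetilde U=U$.

The elements of the group $\Br_G(X)$ are the equivariant Morita equivalence classes
over $X$ of continuous trace $X\rtimes G$-algebras with spectrum $X$, and the
product is $\hot_X$ \cite{CKRW}. As in \cite{EEK}, we write $C_0(X,\delta)$ for a
representative of $\delta$ and put
$C_0(X,\delta\cdot\tau)=C_0(X,\delta)\hot_X\Ctau$.

\begin{thm}\label{thm-main}
For every $\delta\in\Br_G(X)$, the algebras
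$\Lambda=C_0(X,\delta\cdot\tau)\rtimes G$ and $\Lh=C_0(X,\delta^{-1})\rtimes G$ are
Poincar\'e dual.

If $X$ has a $G$-equivariant spin$^c$ structure, then $C_0(X,\delta)\rtimes G$ and
$C_0(X,\delta^{-1})\rtimes G$ are Poincar\'e dual of degree $\dim X$ mod $2$.
\end{thm}

We begin with the usual description of crossed products by invariant sections.

\begin{notation}
Let $C$ be the algebra of $C_0$-sections of a $G$-bundle of C*-algebras over a
proper $G$-space $Y$. Below, $Y$ is $X$, $U$ or $X\times X$. We write $C^G$ for the
algebra of invariant continuous sections whose norm vanishes at infinity on
$G\backslash Y$, and we use the same notation for Hilbert modules. For
$Y=X\times X$ we get the same algebra $C^G$ if we view $C$ as an algebra over the
first factor.

Let $\K=\mathcal K(\ell^2G)$, with $G$ acting on matrix units by
$g(e_{k,l})=e_{gk,gl}$. Fix a function $c\geq0$ in $C_c(X)$ with
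$\sum_g g(c)^2=1$.
\end{notation}

\begin{lem}\label{lem-descent}
Let $C$ be as above, and let $\E$ be an equivariant Hilbert $C$-module.
\begin{enumerate}
\item We have $C\rtimes G\cong(\K\hot C)^G$ and $\E\rtimes G\cong(\K\hot\E)^G$. The
descent of a cycle $(\E,T)$ between two such algebras is
$((\K\hot\E)^G,\widetilde T)$, where $\widetilde T=\sum_k e_{k,k}\hot k(T)$ and both
algebras act by matrix multiplication. If $T$ is invariant, then
$\widetilde T=1\hot T$.
\item The products $(\K\hot\E)^G\cdot(\K\hot C)$ span a dense subspace of
$\K\hot\E$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the map
\[
\xi u_g\longmapsto\sum_k e_{k,kg}\hot k(\xi)=\sum_k k(e_{1,g}\hot\xi).
\]
For $\E=C$ this is the regular representation, which is faithful because the action
is proper \cite[Theorem 3.13]{Kas}. In general it preserves module actions and inner
products, and it turns $\xi u_g\mapsto(T\xi)u_g$ into $\widetilde T$. An invariant
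section with $G$-compact support is the sum of the translates of a compactly
supported section. Approximating the latter by finite matrices shows that the range
is dense. This proves (i). Part (ii) follows from
$\big(\sum_k e_{k,k}\hot k(\xi)\big)(e_{g,h}\hot b)=e_{g,h}\hot g(\xi)b$.
\end{proof}

Theorem \ref{thm-main} depends only on Morita equivalence classes. After
stabilizing, we may therefore represent $\delta$ and $\delta^{-1}$ by locally trivial
$G$-bundles $E$ and $F_0$ of compact operators \cite[Chapter 5]{RW}. As they are
inverse to each other, $F_0\otimes E\cong\mathcal K(\Hc)$ for an equivariant
continuous field $\Hc$ of non-zero Hilbert spaces. Stabilizing $F_0$ once more
replaces $\Hc$ by $\Hc\otimes\ell^2\mathbb N$, so we may assume that $\Hc$ has a
continuous unit section $\xi$, not necessarily invariant. Put $F=\K\otimes F_0$.

\begin{lem}\label{lem-q}
If $r$ is small enough, there is an invariant continuous field of rank one
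projections $q(x,y)\in F_x\otimes E_y$, $(x,y)\in U$.
\end{lem}

\begin{proof}
The sum $\sum_g e_g\otimes g(c\xi)$ is an invariant unit section of
$\ell^2G\otimes\Hc$. The projection $q_0$ onto it is a field of the required kind on
the diagonal. Extend $c^2q_0$ to a compactly supported self-adjoint section $b$ over
$X\times X$. Then $a=\sum_g g(b)$ is an invariant extension of $q_0$. On the open set
where $\|a^2-a\|<1/4$, the spectral projection $q=\chi_{(1/2,\infty)}(a)$ is
continuous and invariant, and its rank is locally constant. So $q$ has rank one on an
invariant neighbourhood of the diagonal. By cocompactness, this neighbourhood
contains $U_r$ for small $r$.
\end{proof}

\begin{notation}
Fix such $r$ and $q$, and put
\begin{gather*}
P=\Gamma_0(E\otimes\Cl),\qquad Q_0=\Gamma_0(F_0),\qquad
Q=\Gamma_0(F)=\K\hot Q_0,\\
W=(Q\hot P)|_U,\qquad N=P\hot_X Q.
\end{gather*}
Thus $\Lambda=P\rtimes G$ and $\Lh=Q_0\rtimes G=Q^G$. We regard $q$ and $\Theta$ as
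commuting invariant multipliers of $W$.

Since $q$ has rank one, $qW$ is an equivariant Morita equivalence over $U$ between
$qWq\cong\F$ and $W$. By Lemma \ref{lem-thom}(i), the cycle $(qW,\Theta)$ therefore
defines \emph{invertible} classes
\begin{equation}\label{eq-theta}
\theta_i\in\RKK^G(X;C_0(X),W),\qquad\text{$W$ over $X$ through $p_i$,}\quad i=0,1.
\end{equation}
Likewise, $N$ is equivariantly Morita equivalent to $\Ctau$ over $X$. Let
$D\in\KK^G(N,\C)$ be this equivalence followed by $d_X$. Being $C_0(X)$-linear, the
equivalence respects restriction to $U$. So by Lemma \ref{lem-thom}(ii) the
restrictions
\begin{equation}\label{eq-D}
D\hot1:(N\hot P)|_U\to P,\qquad 1\hot D:(Q_0\hot N)|_U\to Q_0
\end{equation}
are \emph{invertible} in $\KK^G$.

For a $G$-algebra $B$ let
\[
R(B)=(Q_0\hot B)\rtimes G=(Q\hot B)^G.
\]
Descent makes $R$ a functor from $\KK^G$ to $\KK$. If $G$ acts trivially on $A$ and
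$A'$, then $R(B\hot A)=R(B)\hot A$, and $R(\beta\hot\alpha)=R(\beta)\hot\alpha$ for
$\beta\in\KK^G(B,B')$ and $\alpha\in\KK(A,A')$.
\end{notation}

We shall show that $R$ is right adjoint to $A\mapsto P\hot A$.

\begin{defn}
The module $qW^G$ is a closed right ideal in $R(P)=(Q\hot P)^G$, and
$q(1-\Theta^2)\in W^G$ by cocompactness. So we may define
\[
\eta=[(qW^G,\Theta)]\in\KK(\C,R(P)).
\]
Give $R(B)$ the trivial action. Pointwise multiplication,
$m_B(a\hot s)(x)=a(x)\hot s(x)$, is then an equivariant $*$-homomorphism
$m_B:P\hot R(B)\to N\hot B$; it is defined on the minimal tensor product because $P$
is nuclear. We put
\[
\eps_B=(D\hot1_B)\circ m_B\in\KK^G(P\hot R(B),B).
\]
\end{defn}

Clearly $\eps_{B\hot A}=\eps_B\hot1_A$ if $G$ acts trivially on $A$.

\begin{lem}\label{lem-natural}
For $\beta\in\KK^G(B,B')$ we have
$\eps_{B'}\circ(1_P\hot R(\beta))=\beta\circ\eps_B$.
\end{lem}

\begin{proof}
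It suffices to show that $m_{B'}\circ(1_P\hot R(\beta))=(1_N\hot\beta)\circ m_B$. Let
$(\E,T)$ represent $\beta$. Pointwise multiplication
\[
\big(P\hot(Q\hot\E)^G\big)\hot_{m_{B'}}(N\hot B')\longrightarrow N\hot\E
\]
is equivariant and preserves inner products. It is onto by Lemma
\ref{lem-descent}(ii). So both sides are represented on $N\hot\E$, with
$P\hot R(B)$ acting through $m_B$, and the operators are $\widetilde T$ and
$1\hot T$. Their difference is the diagonal matrix with entries $k(T)-T$. Its product
with any element of $N\hot B$ is compact, as one sees on finite matrices. Hence the
classes agree.
\end{proof}

The next lemma is the heart of the proof. We use that the push-forward of a closed
right ideal $I\subseteq C$ along a $*$-homomorphism $\varphi:C\to C'$ is the closed
right ideal generated by $\varphi(I)$.

\begin{lem}\label{lem-zigzag}
The following classes are invertible, the second for every $G$-algebra $B$:
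\begin{align*}
z&=\eps_P\circ(1_P\hot\eta)\in\KK^G(P,P),\\
z'_B&=R(\eps_B)\circ(\eta\hot1_{R(B)})\in\KK(R(B),R(B)).
\end{align*}
\end{lem}

\begin{proof}
For $a\in P$ and $w\in W^G$, the map $m_P$ sends $a\hot w$ to the section
$(x,y)\mapsto a(x)\hot w(x,y)$. This section lies in the ideal
$P\hot_{p_0}W=(N\hot P)|_U$ of $N\hot P$. By Lemma \ref{lem-descent}(ii), the
push-forward of $(P\hot qW^G,1\hot\Theta)$ is $(P\hot_{p_0}qW,1\hot\Theta)$. Thus $z$
is the composition
\[
P\xrightarrow{\ 1_P\hot_X\theta_0\ }P\hot_{p_0}W=(N\hot P)|_U
\xrightarrow{\ D\hot1\ }P,
\]
and both arrows are invertible by \eqref{eq-theta} and \eqref{eq-D}.

For $z'_B$ consider the algebra
\[
Z=W\hot_{p_1}(Q\hot B)=(Q\hot N)|_U\hot B.
\]
Its fibre at $(x,y)$ is $F_x\hot(E_y\otimes\Cl_y)\hot F_y\hot B$, and each of $F_y$
and $F_x$ has a tensor factor $\K$. So Lemma \ref{lem-descent} presents $Z^G$ as a
crossed product in two ways:
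\begin{equation}\label{eq-two}
\big(W\hot_{p_1}(Q_0\hot B)\big)\rtimes G\;\cong\;Z^G\;\cong\;
\big((Q_0\hot N)|_U\hot B\big)\rtimes G.
\end{equation}
Crossed products of nondegenerate homomorphisms are nondegenerate. Hence the first
presentation shows that $R(B)$ acts nondegenerately on $Z^G$, and the second shows
that $W^G$ does.

For $w\in W^G$ and $s\in R(B)$, the $*$-homomorphism
$R(m_B):R(P)\hot R(B)\to R(N\hot B)$ sends $w\hot s$ to the section
$(x,y)\mapsto w(x,y)\hot s(y)$, which lies in the ideal $Z^G$. The push-forward of
$(qW^G\hot R(B),\Theta\hot1)$ is therefore $(qZ^G,\Theta)$, with $s\in R(B)$ acting
by $s(y)$. Thus $z'_B$ is the composition
\[
R(B)\xrightarrow{\ (qZ^G,\,\Theta)\ }Z^G\xrightarrow{\ R(D\hot1_B)|_{Z^G}\ }R(B).
\]
Now apply Lemma \ref{lem-descent}(i), recalling that $\Theta$ is invariant. In the
first presentation in \eqref{eq-two}, the first arrow is the descent of
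$\theta_1\hot_X1_{Q_0\hot B}$. In the second presentation, the second arrow is the
descent of $1\hot D\hot1_B:(Q_0\hot N)|_U\hot B\to Q_0\hot B$. Again both are
invertible by \eqref{eq-theta} and \eqref{eq-D}.
\end{proof}

What remains is formal.

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $G$ act trivially on $A$, and let $B$ be a $G$-algebra. Define
\begin{align*}
\Phi&:\KK^G(P\hot A,B)\to\KK(A,R(B)),&\Phi(\beta)&=R(\beta)\circ(\eta\hot1_A),\\
\Psi&:\KK(A,R(B))\to\KK^G(P\hot A,B),&\Psi(\alpha)&=\eps_B\circ(1_P\hot\alpha).
\end{align*}
Lemma \ref{lem-natural} and the commutativity of exterior products give,
respectively,
\begin{align*}
\Psi\Phi(\beta)&=\eps_B\circ(1_P\hot R(\beta))\circ(1_P\hot\eta\hot1_A)
 =\beta\circ(z\hot1_A),\\
\Phi\Psi(\alpha)&=R(\eps_B)\circ(1_{R(P)}\hot\alpha)\circ(\eta\hot1_A)
 =z'_B\circ\alpha.
\end{align*}
By Lemma \ref{lem-zigzag} both composites are bijective. Hence so is $\Phi$.

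Now let $G$ act trivially on $B$ as well, so that $R(B)=\Lh\hot B$. Let
$\kappa\in\KK^G(P,\Lambda)$ be the class of the module $\Lambda$ on which $P$ and $G$
act by left multiplication; the coefficient algebra $\Lambda$ carries the trivial
action. The map $\beta\mapsto\beta\circ(\kappa\hot1_A)$ replaces a representation of
$\Lambda\hot A=(P\hot A)\rtimes G$ by its covariant pair. It is the standard
isomorphism $\KK(\Lambda\hot A,B)\cong\KK^G(P\hot A,B)$ for discrete groups
\cite[20.2.7]{Bla}. Put $\Dh=R(\kappa)\circ\eta\in\KK(\C,\Lh\hot\Lambda)$. Composing
this isomorphism with $\Phi$, we find that
\begin{equation}\label{eq-final}
\KK(\Lambda\hot A,B)\to\KK(A,\Lh\hot B),\qquad
\beta\mapsto(1_{\Lh}\hot\beta)\circ(\Dh\hot1_A),
\end{equation}
is bijective for all $A$ and $B$.

Let $\Delta$ be the preimage of $1_{\Lh}$ for $A=\Lh$ and $B=\C$. This is the second
equation in \eqref{eq-zigzag}. For $A=\C$ and $B=\Lambda$, the map \eqref{eq-final}
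sends the left side of the first equation to
$(1_{\Lh}\hot\Delta\hot1_\Lambda)\circ(\Dh\hot\Dh)$, which equals $\Dh$ by the second
equation. It also sends $1_\Lambda$ to $\Dh$. So the first equation holds too.

Finally, an equivariant spin$^c$ structure makes $\Ctau$ equivariantly Morita
equivalent over $X$ to $C_0(X)\hot\Cl_n$, where $\Cl_n$ is the Clifford algebra on
$n=\dim X$ generators with the trivial action. Then $\Lambda$ is Morita equivalent to
$(C_0(X,\delta)\rtimes G)\hot\Cl_n$, which gives the last assertion.
\end{proof}

\section{Kasparov duality for feasible bundles}\label{sec-bundle}

Let $G$ again be any locally compact group and $X$ any $G$-manifold. The action need
be neither proper nor cocompact. Let $E$ be a locally trivial $G$-bundle of
C*-algebras over $X$, with arbitrary fibre, and put
$\Gamma_\tau(E)=\Ctau\hot_X\Gamma_0(E)$.

\begin{notation}
Define $p:U\times[0,1]\to X$ by $p(x,y,t)=p_t(x,y)$. Following \cite{EEK}, we call
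$E$ \emph{feasible} if, for some radius function, $p^*E$ is equivariantly isomorphic
to $p_0^*E\times[0,1]$. Such an isomorphism is a continuous family of isomorphisms
$\varphi_t:p_0^*E\to p_t^*E$, which we normalize so that $\varphi_0$ is the identity.
The class $\Theta_E$ of \cite[Definition 1.11]{EEK} is the composition
\[
\Gamma_0(E)\xrightarrow{\ \Theta_0\hot_X1\ }\F\hot_{p_0}\Gamma_0(E)
\xrightarrow{\ \phi\ }\F\hot_{p_1}\Gamma_0(E)
\xrightarrow{\ \iota\ }C_0(X)\hot\Gamma_\tau(E).
\]
Here $\phi$ is induced by $\varphi_1$, and $\iota$ is the inclusion of the ideal
$(C_0(X)\hot\Gamma_\tau(E))|_U$. All algebras lie over $X$ through the first
coordinate.
\end{notation}

\begin{thm}\label{thm-bundle}
Let $E$ be feasible. For all $G$-algebras $A$ and $B$, the map
\begin{gather*}
\mu:\RKK^G(X;\Gamma_0(E)\hot A,C_0(X,B))\to\KK^G(\Gamma_\tau(E)\hot A,B),\\
\mu(\alpha)=(d_X\hot1_B)\circ(1_{\Ctau}\hot_X\alpha),
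\end{gather*}
is a natural isomorphism. Its inverse is
$\nu(\beta)=(1_{C_0(X)}\hot\beta)\circ(\Theta_E\hot1_A)$.
\end{thm}

\begin{proof}
Naturality is clear from the formula. Replacing $E$ by $E\hot A$, we may assume that
$A=\C$.

The proof that $\nu\mu$ is the identity follows \cite[Lemma 4.5]{Kas} and
\cite[Lemma 1.14]{EEK}. Under the isomorphism $p^*E\cong p_0^*E\times[0,1]$, the
pull-back $p^*\alpha$ gives a homotopy over $U$ from $p_0^*\alpha$ to
$p_1^*\alpha\circ\varphi_1$. Tensor it with $\F$ over $U$, and regard the result over
$X$ through $p_0$. This gives $\alpha_1\circ\phi=\alpha_0$, where
$\alpha_i=1_\F\hot_{p_i}\alpha$. Moreover, $\alpha_1$ is the part over $U$ of the
$C_0(X\times X)$-linear class $1_{C_0(X)}\hot(1_{\Ctau}\hot_X\alpha)$. Hence
$(1_{C_0(X)}\hot\mu(\alpha))\circ\iota=(d_U\hot1_B)\circ\alpha_1$, and by (K2)
\[
\nu\mu(\alpha)=(d_U\hot1_B)\circ\alpha_0\circ(\Theta_0\hot_X1)
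=(d_U\circ\Theta_0)\hot_X\alpha=\alpha.
\]

For the other composite, put
$z=\mu(\Theta_E)\in\KK^G(\Gamma_\tau(E),\Gamma_\tau(E))$. Naturality in $B$ gives
$\mu\nu(\beta)=\beta\circ z$. In particular $z\circ z=\mu\nu\mu(\Theta_E)=z$. An
idempotent with a right inverse is the identity, so it remains to find a right
inverse of $z$.

Since $\Theta_0$ and $\phi$ are invertible, $z$ is an invertible class followed by the
restriction
\[
d_X\hot1:(\Ctau\hot\Gamma_\tau(E))|_U\to\Gamma_\tau(E).
\]
If $\widetilde U_s\subseteq U$ for some radius function $s$, then the further
restriction to $\widetilde U_s$ is invertible by Lemma \ref{lem-thom}(ii), and $z$ has
a right inverse. Take $s(y)=\frac12\inf_x\big(r(x)+\rho(x,y)\big)$. This function is
continuous, invariant and positive, and $s\leq r$. If $\rho(x,y)<s(y)$, then
$2\rho(x,y)<r(x)+\rho(x,y)$, so $(x,y)\in U$, as required.
\end{proof}

\end{document}
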